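\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{mydef}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\title[Dehn Functions of Decidable Minimal Presentations]{The Dehn Functions of Decidable Minimal Group Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine exactly which functions agree, for all large arguments, with the Dehn function of a finitely generated decidable minimal group presentation. We do the same under the extra requirement that the word problem, or the bounded word problem, be solvable. In particular, the time function of every computably enumerable union machine is equivalent to the Dehn function of such a presentation on two generators. This removes both the fourth power and the superadditivity hypothesis from a theorem of Cummins. We also determine which triples of computably enumerable Turing degrees are the degrees of the word problem, the bounded word problem, and the Dehn function of one presentation.

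The construction uses small cancellation theory and a substitution argument of Merzlyakov in place of $S$-machines.
\end{abstract}

\maketitle

\section{Introduction}

A finite group presentation always has solvable bounded word problem, and it has solvable word problem exactly when its Dehn function is computable. Neither statement survives when the relator set is only assumed to be decidable \cite{GI,Cu,Iv}. Grigorchuk and Ivanov \cite{GI} began the study of this situation. They singled out the \emph{minimal} presentations, those in which no relator is a consequence of the others, as the natural class to consider. All presentations in this paper are finitely generated.

Cummins \cite{Cu} examined the eight ways in which the word problem, the bounded word problem, and the Dehn function might be computable or not. He showed that two of them are impossible and that the other six occur for decidable minimal presentations. His examples rest on the following theorem. In it, a union machine is a nondeterministic Turing machine with a possibly infinite set of commands, $L_M\subseteq A^*$ is the language accepted by $M$, and $\ell_M(\mathbf u)$ is the length of a shortest accepting computation for $\mathbf u$.

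\begin{theorem}[{\cite[Theorem 3]{Cu}}]\label{cummins}
Suppose that the time function $T$ of a c.e.\ union machine $M$ has superadditive fourth power. Then some decidable minimal presentation on two generators has Dehn function equivalent to $T^4$, and has solvable word problem precisely when $L_M$ is decidable. Moreover, input words $\mathbf u$ are encoded injectively by group words, the code of $\mathbf u$ is trivial precisely when $\mathbf u\in L_M$, and in that case its area is of order $\ell_M(\mathbf u)^4$.
\end{theorem}

We are concerned with the two questions that this work leads to.

\begin{problem}\label{prob}
$(\mathrm a)$ Which functions are Dehn functions of decidable minimal presentations?

$(\mathrm b)$ Which Turing degrees can the word problem, the bounded word problem, and the Dehn function of such a presentation have simultaneously?
\end{problem}

The fourth power and the superadditivity in Theorem \ref{cummins} are inherited from the finite presentations of Sapir, Birget, and Rips \cite{SBR}; see also \cite{BORS}. For finite presentations, Ol'shanskii \cite{Ol} has since realized exponents between $2$ and $4$. Chornomaz and Wagner \cite{CW} have simulated a Turing machine with Dehn function at most $T^{2+\varepsilon}+n^4$, provided that $T^2$ is superadditive.

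For infinite presentations, the closest recent work is that of Kapovich \cite{Ka}. He gives presentations of $\Z^2$ with Dehn functions of order $\log n$ and $n\log n$. For each $0<\alpha<2$ he also gives one whose Dehn function is $O(n^\alpha)$ and has order $n^\alpha$ along a sequence of lengths. He obtains similar examples, with $\alpha<1$, for every finitely generated group on a suitable generating set. These presentations are not required to be minimal, and an infinite presentation of $\Z^2$ never is. A different invariant of infinitely presented groups, which does not depend on the presentation, is studied in \cite{OR}.

Our first result strengthens Theorem \ref{cummins}.

\begin{theorem}\label{machine}
Let $M$ be any c.e.\ union machine, with time function $T$, and let $\varphi:\N\to\N$ be any computable nondecreasing function. There are a decidable minimal presentation $P$ on $\{a,b\}$ and an injective map $\cK:A^*\to\{a,b\}^*$, computable in linear time, with the following properties.
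\begin{enumerate}
\item The word $\cK(\mathbf u)$ is trivial in $P$ if and only if $\mathbf u\in L_M$.
\item The word problem for $P$ is Turing equivalent to $L_M$.
\item The Dehn function of $P$ is equivalent to $\varphi\circ T$.
\item If $\mathbf u\in L_M$, then the area of $\cK(\mathbf u)$ is exactly $\max\{\varphi(\ell_M(\mathbf u)),7\}$.
\end{enumerate}
\end{theorem}

The choice $\varphi(x)=x^4$ gives Theorem \ref{cummins} without superadditivity. The choice $\varphi(x)=x$ realizes $T$ itself.

We can in fact answer Problem \ref{prob}(a) without passing to equivalence classes. We say that a presentation \emph{realizes} $f$ if its Dehn function equals $f(n)$ for all large $n$. A \emph{gauge} is a nondecreasing unbounded function $g:\N\to\N$, and $f$ \emph{dominates} $g$ if $f(n)\ge g(n)$ for all large $n$. An \emph{approximation} of $f$ is a computable function $f(n,s)$ such that, for each $n$, $f(n,s)=f(n)$ for all large $s$. A \emph{rise at $n$} is a stage $s$ with $f(n,s+1)>f(n,s)$.

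\begin{theorem}\label{functions}
Let $f:\N\to\N$ be nondecreasing and not identically zero.
\begin{enumerate}
\item Some minimal presentation realizes $f$ if and only if $f$ is unbounded.
\item Some decidable minimal presentation realizes $f$ if and only if $f$ dominates a computable gauge and has an approximation with at most $C^n$ rises at $n$, for some constant $C$ and all large $n$.
\item Some decidable minimal presentation with solvable word problem realizes $f$ if and only if $f$ dominates a computable gauge and has an approximation with no rises.
\item Some decidable minimal presentation with solvable bounded word problem realizes $f$ if and only if $f$ dominates a computable gauge and there are uniformly decidable sets $S_n\subseteq\N$ and a constant $C$ such that $|S_n|\le C^n$ and $f(n)=\max S_n$ for all large $n$.
\end{enumerate}
In parts 1 and 3, the presentations can all be taken to present one fixed group on one fixed pair of generators. In parts 2 and 4, two generators suffice whenever $C^n$ can be replaced by $2^{n/100}$.
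\end{theorem}

Grigorchuk and Ivanov \cite[Section 1]{GI} asked whether the Dehn function of an arbitrary presentation is equivalent to its superadditive closure. Theorem \ref{functions} shows that this fails even for decidable minimal presentations with solvable word problem (Corollary \ref{equiv}).

The next theorem concerns Problem \ref{prob}(b).

\begin{theorem}\label{degrees}
\begin{enumerate}
\item The Turing degrees of Dehn functions of decidable presentations are exactly the degrees of $\omega$-c.e.\ sets.
\item Let $\mathbf w,\mathbf b,\mathbf d$ be c.e.\ degrees. They are, respectively, the degrees of the word problem, the bounded word problem, and the Dehn function of some decidable presentation if and only if there are c.e.\ degrees $\mathbf e_1,\mathbf e_2,\mathbf e_3$ with
$$\mathbf w=\mathbf e_1\vee\mathbf e_2,\qquad \mathbf d=\mathbf e_2\vee\mathbf e_3,\qquad \mathbf e_1\vee\mathbf e_3\le\mathbf b.$$
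\end{enumerate}
In both parts, the presentations can be chosen minimal and on two generators.
\end{theorem}

The six cases of \cite{Cu}, numbered as they are there, arise from the following choices.

\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
Case & \textbf{1} & \textbf{3} & \textbf{4} & \textbf{6} & \textbf{7} & \textbf{8}\\ \hline
$\mathbf e_1$ & $\mathbf 0$ & $\mathbf 0$ & $\mathbf 0$ & $\mathbf 0$ & $\mathbf 0'$ & $\mathbf 0'$\\ \hline
$\mathbf e_2$ & $\mathbf 0$ & $\mathbf 0$ & $\mathbf 0$ & $\mathbf 0'$ & $\mathbf 0$ & $\mathbf 0'$\\ \hline
$\mathbf e_3$ & $\mathbf 0$ & $\mathbf 0$ & $\mathbf 0'$ & $\mathbf 0$ & $\mathbf 0$ & $\mathbf 0'$\\ \hline
$\mathbf b$ & $\mathbf 0$ & $\mathbf 0'$ & $\mathbf 0'$ & $\mathbf 0$ & $\mathbf 0'$ & $\mathbf 0'$\\ \hline
\end{tabular}
\end{center}

\medskip

The argument that excludes the other two cases \cite[Lemma 1]{Cu} relativizes to give $\mathbf d\le\mathbf w\vee\mathbf b$ and $\mathbf w\le\mathbf b\vee\mathbf d$. These two inequalities turn out not to be sufficient (Corollary \ref{lattice}).

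All of our examples come from one theorem, which allows areas to be prescribed freely. It refers to two disjoint decidable sets $\cY$ and $\cZ$ of positive words over a finite alphabet $X\supseteq\{a,b\}$. These sets are defined in Section 2, and $\cZ$ has exponentially many words of each large length. For a function $\ell:\cZ\to\N\cup\{\infty\}$ we put
$$L=\{z\in\cZ\mid\ell(z)<\infty\},\qquad B_\ell=\{(z,c)\in\cZ\times\N\mid\ell(z)\le c\},$$
$$T_\ell(n)=\max\{\ell(z)\mid z\in L,\ |z|\le n\}.$$

\begin{theorem}\label{main}
Let $\ell:\cZ\to\N\cup\{\infty\}$ be a function and $g$ a gauge, both with all values at least $7$. The group $\langle X\,\|\,\cY\cup L\rangle$ has a minimal presentation $P(\ell,g)$ on $X$ with the following properties.
\begin{enumerate}
\item Every $z\in\cZ$ has area exactly $\ell(z)$.
\item The Dehn function $\delta$ satisfies $T_\ell(n)\le\delta(n)\le\max\{T_\ell(n),g(n)\}$ for all $n$.
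\item The word problem is Turing equivalent to $L$.
\item If $g$ is computable and $B_\ell$ is c.e., then $P(\ell,g)$ is decidable. If in addition $\ell(z)\ge g(|z|)$ for all $z$, then the bounded word problem is Turing equivalent to $B_\ell$.
\end{enumerate}
\end{theorem}

These presentations are infinite, so our results say nothing new about finite presentations. Unlike \cite{Ka}, we do not start from a prescribed group.

The proof runs as follows. For each word $w$ that should have area at most $c$, we add three relators from which $w$ follows in $c$ steps. The derivation uses each of the three at least twice, which is why none of them becomes redundant when $w$ is later derived in another way. The three relators are built from very long new words. This lets us prove that they create no shortcuts other than the intended one.

Several ingredients are borrowed. As in \cite{Cu}, we use small cancellation words to pass to finitely many generators and to turn an enumerable relator set into a decidable one. Lower bounds come from conjugation-invariant homomorphisms on the relation subgroup, which are also the main tool of \cite{Ka}. Lemma \ref{merz} is a quantitative special case of Merzlyakov's lemma \cite{Me}, proved with replacement maps like those of \cite{HS}.

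Section 2 contains the definitions. In Section 3 we deduce Theorems \ref{machine}, \ref{functions}, and \ref{degrees} from Theorem \ref{main}. Sections 4 and 5 collect the facts we need about small cancellation words and pictures. We construct $P(\ell,g)$ in Section 6, study its areas in Section 7, and finish the proof of Theorem \ref{main} in Section 8.

\section{Preliminaries and Definitions}

We let $\N=\{0,1,2,\dots\}$ and $\max\emptyset=0$. For a finite alphabet $X$, we identify elements of the free group $F=F(X)$ with reduced words. We write $|w|$ for length and $\ncl{R}$ for normal closure in $F$.

A presentation $P=\langle X\,\|\,R\rangle$ has a set $R$ of nonempty cyclically reduced words as relators. It is \emph{decidable} if $R$ is decidable. It is \emph{minimal} if $r\notin\ncl{R\setminus\{r\}}$ for every $r\in R$. We do not close $R$ under inverses and cyclic shifts; doing so would affect neither areas nor decidability.

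The \emph{area} $\Area(w)$ is the least number of conjugates of elements of $R^{\pm1}$ whose product is $w$. It is $\infty$ if $w$ is nontrivial in $P$. The \emph{Dehn function} is
$$\delta(n)=\max\{\Area(w)\mid w\in\ncl R,\ |w|\le n\}.$$
The \emph{word problem} is the set $\ncl R$, and the \emph{bounded word problem} is the set of pairs $(w,n)$ with $\Area(w)\le n$. For finite presentations the latter is decidable uniformly in the presentation, since a diagram for $w$ of area at most $n$ has at most $|w|+n\max_{r\in R}|r|$ edges.

We write $f\preceq f'$ if $f(n)\le df'(dn)+dn+d$ for some constant $d$ and all $n$. Two functions are \emph{equivalent} if each is $\preceq$ the other. A function $f$ is \emph{superadditive} if $f(m+n)\ge f(m)+f(n)$ for all $m,n$.

We abbreviate ``computably enumerable'' to c.e., and refer to \cite{So} for computability theory. A set is \emph{$\omega$-c.e.} if its characteristic function has an approximation whose number of changes at $n$ is bounded by a computable function of $n$.

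A \emph{c.e.\ union machine} $M$ is defined like a nondeterministic Turing machine with finite input alphabet $A$, except that its sets of states, tape letters, and commands are only required to be c.e.\ \cite[Section 2]{Cu}. Its time function is $T(n)=\max\{\ell_M(\mathbf u)\mid\mathbf u\in L_M,\ |\mathbf u|\le n\}$. Measuring input configurations instead of input words, as in \cite{Cu}, shifts $n$ by a constant and does not affect any of our statements. The only property of $M$ that we use is that its accepting computations can be enumerated.

We now define $\cY$ and $\cZ$. Let $X\supseteq\{a,b\}$. A \emph{code word} is a nonempty positive word over $X$ that does not begin or end with $a$ and does not contain $aa$. For a code word $v$ and a set $E=\{e_1<\dots<e_p\}$ of positive integers, put
$$W(v,E)=a^{e_1}va^{e_2}v\cdots a^{e_p}v.$$
Fix pairwise disjoint sets $E_0,\dots,E_{29}$, each consisting of $30$ integers in $[2^{12},2^{13})$, such that the sum of the elements of $E_i$ is congruent to $i$ modulo $30$.

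\begin{mydef}
The set $\cZ$ consists of the words $W(v,E_i)$, where $v$ is a code word and $0\le i\le29$. The set $\cY$ consists of the words
$$Y_h=W\bigl(b,\{2^h,2^h+1,\dots,2^{h+1}-1\}\bigr),\qquad h\ge13.$$
We put $\cW=\cY\cup\cZ$.
\end{mydef}

We list the words of $\cZ$ of length $n$ in lexicographic order as $z_{n,0},z_{n,1},\dots$.

\begin{lemma}\label{count}
If $X=\{a,b\}$, then $\cZ$ has more than $2^{n/100}+1$ words of length $n$ for all large $n$. For each constant $C$, the same holds with $C^n+1$ in place of $2^{n/100}+1$ if $X$ is large enough.
\end{lemma}

\begin{proof}
Let $i\equiv n\pmod{30}$. Then $|W(v,E_i)|=n$ for all code words $v$ of a certain length $m=n/30-O(1)$. There are at least $(|X|-1)^m$ of these. There are also at least $2^{\lfloor(m-1)/2\rfloor}$, as one sees by following an initial $b$ with blocks $ab$ and $bb$, and with one more $b$ if necessary.
\end{proof}

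\section{Construction of the Examples From Theorem \ref{main}}

We begin with machines.

\begin{proof}[Proof of Theorem \ref{machine}]
Take $X=\{a,b\}$. Encode the letters of $A$ by distinct nonempty binary strings of equal length, writing $ab$ for $0$ and $bb$ for $1$. Let $v(\mathbf u)$ be $b$ followed by the encoding of $\mathbf u$, and put $\cK(\mathbf u)=W(v(\mathbf u),E_0)$. This map is injective and computable in linear time. Its image is decidable, and $|\cK(\mathbf u)|=\alpha|\mathbf u|+\beta$ for positive constants $\alpha,\beta$.

Put $\ell(\cK(\mathbf u))=\max\{\varphi(\ell_M(\mathbf u)),7\}$ for $\mathbf u\in L_M$, and $\ell=\infty$ on the rest of $\cZ$. Since $\varphi$ is computable and nondecreasing, $B_\ell$ is c.e. Apply Theorem \ref{main} with $g(n)=n+7$. Parts 1, 2, and 4 follow at once. If $L_M\ne\emptyset$, then for large $n$
$$T_\ell(n)=\max\{\varphi(T(\lfloor(n-\beta)/\alpha\rfloor)),7\},$$
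and otherwise $T_\ell=T=0$. Since $T_\ell(n)\le\delta(n)\le T_\ell(n)+n+7$, part 3 follows.
\end{proof}

The necessity of the conditions in Theorem \ref{functions} rests on two lemmas. Let $P=\langle X\,\|\,R\rangle$ be decidable, and fix an effective list of all products of conjugates of elements of $R^{\pm1}$, beginning with the empty product. We say that $w\in F$ is \emph{found by stage $s$} if one of the first $s+1$ products equals $w$. In that case, let $\Area(w,s)$ be the least number of factors in such a product. Let $\delta(n,s)$ be the maximum of $\Area(w,s)$ over the words of length at most $n$ found by stage $s$.

\begin{lemma}\label{approx}
The function $\delta(n,s)$ is an approximation of $\delta$. A rise at $n$ occurs only when a new word of length at most $n$ is found, so there are at most $(2|X|+1)^n$ rises at $n$. If $|w|\le n$ and $w$ is found by stage $s$, then $\Area(w)\le\delta(n,s)$.
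\end{lemma}

\begin{proof}
Once $w$ is found, $\Area(w,s)$ is nonincreasing in $s$ and eventually equals $\Area(w)$.
\end{proof}

\begin{lemma}\label{unbounded}
The Dehn function of a minimal presentation with at least one relator dominates a gauge. If the presentation is decidable, the gauge can be chosen computable.
\end{lemma}

\begin{proof}
Suppose that $R=\{r_1,r_2,\dots\}$ is infinite. Every expression for $r_1\cdots r_k$ as a product of conjugates of relators uses each of $r_1,\dots,r_k$, since an omitted $r_i$ would be a consequence of the other relators. Hence $\delta(|r_1|+\dots+|r_k|)\ge k$, which suffices.

Suppose that $R$ is finite, and let $r\in R$. Following Brooks \cite{Br}, let $\psi(w)$ be the number of occurrences of $r$ in $w$ minus the number of occurrences of $r^{-1}$. Then $\psi(w^{-1})=-\psi(w)$ and $|\psi(uv)-\psi(u)-\psi(v)|\le3|r|$. So $\psi$ is bounded on conjugates of relators, and $|\psi(w)|\le D\Area(w)$ for some integer $D$. Since $r^{-1}$ is not a cyclic shift of $r$, we have $\psi(r^k)\ge k$. Thus $\delta(k|r|)\ge k/D$.
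\end{proof}

\begin{proof}[Proof of Theorem \ref{functions}]
All the conditions are insensitive to finitely many values of $f$. A presentation realizing $f$ has at least one relator, so necessity in parts 1 and 2 follows from Lemmas \ref{approx} and \ref{unbounded}. If the word problem is solvable, we can start $\delta(n,s)$ at a stage by which all trivial words of length at most $n$ have been found, and then it has no rises. If the bounded word problem is solvable, we take $S_n$ to be the set of areas of trivial words of length at most $n$.

For sufficiency, choose a gauge $g\ge7$ dominated by $f$, computable in parts 2, 3, and 4. This is possible because replacing a gauge by its maximum with $7$ changes only finitely many values. In each case we define $\ell$ so that $\ell(z)\ge g(|z|)$ for all $z$ and $T_\ell(n)=f(n)$ for large $n$. By Theorem \ref{main}, $P(\ell,g)$ then realizes $f$.

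For parts 1 and 3, take $X=\{a,b\}$ and $\ell(z)=\max\{f(|z|),g(|z|)\}$. Since $\cZ$ has words of every large length, $T_\ell(n)=f(n)$ for large $n$. Here $L=\cZ$, so the group is always $\langle a,b\,\|\,\cW\rangle$, and its word problem is solvable. In part 3 the set $B_\ell$ is c.e., so $P(\ell,g)$ is decidable.

For parts 2 and 4, use Lemma \ref{count} to choose $X$, and choose $n_0$ so that for $n\ge n_0$ the hypotheses on $f(n)$ hold, $f(n)\ge g(n)$, and the words $z_{n,i}$ exist for all $i\le C^n$. If the bound is $2^{n/100}$, we can take $X=\{a,b\}$. The function $\ell$ will be $\infty$ wherever we do not specify it.

In part 2, let $s_{n,0}=0$, and let $s_{n,i}$ be the stage immediately after the $i$th rise at $n$, if there is one. Whenever $n\ge n_0$ and $s_{n,i}$ is defined, put
$$\ell(z_{n,i})=\max\Bigl\{g(n),\ \min_{s\ge s_{n,i}}f(n,s)\Bigr\}.$$
Then $B_\ell$ is c.e. Each of these values is at most $f(n)$, and equality holds for the last $i$. Since $f$ is nondecreasing, $T_\ell(n)=f(n)$ for $n\ge n_0$.

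In part 4, for $n\ge n_0$ and $i<|S_n|$, let $\ell(z_{n,i})$ be the larger of $g(n)$ and the $(i+1)$st smallest element of $S_n$. Again $T_\ell(n)=f(n)$ for $n\ge n_0$. For such $n$, we have $\ell(z_{n,i})\le c$ if and only if $g(n)\le c$ and $|S_n\cap[0,c]|>i$. So $B_\ell$ is decidable, and hence so is the bounded word problem.
\end{proof}

\begin{corollary}\label{equiv}
\begin{enumerate}
\item A nondecreasing function is equivalent to the Dehn function of a decidable presentation if and only if it is equivalent to a nondecreasing function having an approximation with $2^{O(n)}$ rises at $n$. In that case the presentation can be chosen minimal and on two generators.
\item There is a decidable minimal presentation on two generators, with solvable word problem, whose Dehn function is not equivalent to any superadditive function.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity in part 1 is Lemma \ref{approx}. Conversely, let $f$ be nondecreasing and have such an approximation. For a large constant $d$, the equivalent function $f(\lfloor n/d\rfloor)+n$ has an approximation with at most $2^{n/100}$ rises for large $n$. Apply part 2 of Theorem \ref{functions}.

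For part 2, let $n_1=2$ and $n_{k+1}=n_k^3$. Put $f(n)=\max\{n,n_k^2\}$ for $n_k\le n<n_{k+1}$, and $f(0)=f(1)=0$. This is a computable gauge, so part 3 of Theorem \ref{functions} applies to it. Suppose that $f$ is equivalent, with constant $d$, to a superadditive function $f'$. For large $m=n_k$ we have $f'(dm)\ge m^2/(2d)$, and so $f'(dm^2)\ge m^3/(2d)$. But $f(d^2m^2)=d^2m^2$, so $f'(dm^2)=O(m^2)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
The set $\{(n,k)\mid\delta(n)\ge k\}$ has the same degree as $\delta$, and it is $\omega$-c.e.\ by Lemma \ref{approx}. Conversely, let $D$ be $\omega$-c.e. Choose a strictly increasing computable sequence $n_m$ such that the approximation of $D$ changes at most $n_m$ times at $m$. Put $f(n)=2n+1$ if $n=n_m$ with $m\in D$, and $f(n)=2n$ otherwise. Then $f$ is increasing, has the degree of $D$, and has an approximation with at most $n$ rises at $n$. Part 1 now follows from Theorem \ref{functions}.

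We next prove sufficiency in part 2. Let $C_1,C_2,C_3,B\subseteq\N$ be c.e.\ sets of degrees $\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf b$. Let $s_i(n)$ be the least stage at which $i$ elements of $C_2\cap[0,n]$ have been enumerated, with $s_0(n)=0$ and with $s_i(n)=\infty$ if there is no such stage. Let $\varepsilon(n)$ be $0$ if $n\in C_3$ and $1$ otherwise. Take $X=\{a,b\}$ and $g(n)=\max\{n,7\}$. For all $n$ beyond a suitable $n_0\ge7$, put
\begin{align*}
\ell(z_{n,i})&=2n+2s_i(n)+\varepsilon(n)\qquad(0\le i\le n+1),\\
\ell(z_{n,n+2})&=2n\ \text{ if }n\in C_1,\text{ and }\infty\text{ otherwise},\\
\ell(z_{n,n+3})&=2n-1\ \text{ if }n\in B,\text{ and }2n\text{ otherwise}.
\end{align*}
Put $\ell=\infty$ elsewhere. Then $B_\ell$ is c.e.\ and $\ell(z)\ge g(|z|)$. The set $L$ has degree $\mathbf e_1\vee\mathbf e_2$. Since the relation $s_i(n)\le c$ is decidable, $B_\ell$ has degree $\mathbf e_1\vee\mathbf e_3\vee\mathbf b=\mathbf b$.

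Let $s(n)$ be the least stage by which all of $C_2\cap[0,n]$ has been enumerated. The function $2n+2s(n)+\varepsilon(n)$ is increasing, so for large $n$ it equals $T_\ell(n)=\delta(n)$. Its parity gives $C_3$, and its size gives $C_2$. Conversely, these two sets compute it. So $\delta$ has degree $\mathbf e_2\vee\mathbf e_3$.

For necessity, let $P$ be decidable, with degrees $\mathbf w,\mathbf b,\mathbf d$, and suppose that $\mathbf d$ is c.e. By the modulus lemma \cite[Chapter III, Section 3]{So}, there are an approximation $\delta'(n,s)$ of $\delta$ and a $\mathbf d$-computable function $\mu$ such that $\delta'(n,s)=\delta(n)$ for $s\ge\mu(n)$. Call $s$ \emph{good for $n$} if $\delta(n,s)=\delta'(n,s)$. This is a decidable relation, and all large $s$ are good for $n$. From now on, $s$ and $t$ range only over stages good for $n$, and $n=|w|$ when a word $w$ is given. Define c.e.\ sets
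\begin{align*}
C_1&=\{(w,s)\mid w\text{ is trivial, and }\delta(n,t)\le\delta(n,s)\\
&\hspace{5.5em}\text{for the least }t\ge s\text{ by which }w\text{ is found}\},\\
C_2&=\{(n,s)\mid\delta(n,t)>\delta(n,s)\text{ for some }t>s\},\\
C_3&=\{(n,s)\mid\delta(n,t)<\delta(n,s)\text{ for some }t>s\},
\end{align*}
and let $\mathbf e_i$ be the degree of $C_i$.

Since $\delta(n,t)$ is constant for $t\ge\mu(n)$, we have $\mathbf e_2,\mathbf e_3\le\mathbf d$. If $(n,s)\notin C_2\cup C_3$, then $\delta(n)=\delta(n,s)$, and such an $s$ exists. Hence $\mathbf d=\mathbf e_2\vee\mathbf e_3$.

Clearly $\mathbf e_1\le\mathbf w$. The word problem computes a stage by which all trivial words of length at most $n$ are found, and after this stage $\delta(n,t)$ is nonincreasing. So $\mathbf e_2\le\mathbf w$. Given $w$, we can use $C_2$ to find $s$ with $(n,s)\notin C_2$, and then $w$ is trivial if and only if $(w,s)\in C_1$. Hence $\mathbf w=\mathbf e_1\vee\mathbf e_2$.

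It remains to compute $C_1$ and $C_3$ from the bounded word problem. Put $k=\delta(n,s)$. If $\Area(w)>k$, then $(w,s)\notin C_1$ by Lemma \ref{approx}. Otherwise $w$ is trivial, and we can wait until it is found. To decide whether $(n,s)\in C_3$, search for the least $t>s$ such that either $\delta(n,t)<k$, or some word of length at most $n$ found by stage $t$ has area at least $k$. Every large $t$ has one of these properties. In the first case $(n,s)\in C_3$. In the second case $\delta(n,\cdot)$ is at least $k$ from $t$ onward, by Lemma \ref{approx}, so $(n,s)\notin C_3$ by the minimality of $t$.
\end{proof}

\begin{corollary}\label{lattice}
There are c.e.\ degrees with $\mathbf d\le\mathbf w\vee\mathbf b$ and $\mathbf w\le\mathbf b\vee\mathbf d$ that are not the degrees of the word problem, the bounded word problem, and the Dehn function of any decidable presentation.
\end{corollary}

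\begin{proof}
Lachlan \cite{La} constructed pairwise incomparable c.e.\ degrees $\mathbf w,\mathbf b,\mathbf d$ whose three pairwise joins coincide and whose three pairwise meets exist and coincide. Degrees $\mathbf e_1,\mathbf e_2$ as in Theorem \ref{degrees} would both lie below the common meet. This would give $\mathbf w\le\mathbf b$, which is false.
\end{proof}

\section{Properties of $\cW$}

We use two classical facts about a set $\cS$ of cyclically reduced words that satisfies the small cancellation condition $C'(1/6)$.

The first is Greendlinger's lemma \cite[Theorem V.4.5]{LS}. A nonempty cyclically reduced word in $\ncl{\cS}$ either is a cyclic shift of an element of $\cS^{\pm1}$, or has a cyclic shift containing two disjoint subwords, each of which is more than half of a cyclic shift of an element of $\cS^{\pm1}$.

The second is asphericity \cite{Ly,CCH}. If no element of $\cS$ is a proper power or is conjugate to another element or its inverse, then the presentation complex of $\langle X\,\|\,\cS\rangle$ is aspherical. Consequently $\ncl{\cS}/[\ncl{\cS},F]$ is free abelian with basis $\cS$.

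\begin{lemma}\label{sc}
The set $\cW$ satisfies $C'(1/6)$. None of its elements is a proper power or is conjugate to another element or its inverse.
\end{lemma}

\begin{proof}
Let $W=W(v,E)\in\cW$, with $E=\{e_1<\dots<e_p\}$. Then $p\ge30$ and $e_p<2e_1$. In the cyclic word $W$, the maximal runs of $a$ of length at least $2$ are the words $a^{e_i}$, and each occurs once. So $W$ is not a proper power.

Every subword of the cyclic word $W$ of length at least $2(e_p+|v|)+2$ contains a subword $xa^{e_i}vaa$, where $x$ is a letter other than $a$. This subword determines $e_i$ and $v$. Since the exponent sets used in $\cW$ are pairwise disjoint, it determines both $W$ and its own position in $W$. It cannot occur in the inverse of a positive word. So distinct elements are not conjugate, even up to inversion, and every piece of $W$ has length less than
$$2(e_p+|v|)+2<5(e_1+|v|)\le|W|/6.\qedhere$$
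\end{proof}

Let $N=\ncl{\cW}$. For $s\in\cW$, let $\nu_s:N\to\Z$ be the coordinate of $s$ in $N/[N,F]$. This homomorphism is invariant under conjugation by $F$, sends $s$ to $1$, and sends the other elements of $\cW$ to $0$. We can compute $\nu_s(w)$ by searching for an expression of $w$ as a product of conjugates of elements of $\cW^{\pm1}$.

\begin{lemma}\label{short}
Let $\cS\subseteq\cW$.
\begin{enumerate}
\item Every $w\in\ncl{\cS}$ lies in the normal closure of $\{s\in\cS\mid|s|\le|w|\}$.
\item If $w\in N$ and $\nu_s(w)\ne0$, then $|w|\ge|s|$.
\item Membership in $\ncl{\cS}$ is decidable from $\cS$, uniformly in $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove part 1 by induction on $|w|$. We may assume that $w$ is nonempty, cyclically reduced, and not a cyclic shift of an element of $\cS^{\pm1}$. The shorter of the two subwords in Greendlinger's lemma has length at most $|w|/2$, so the corresponding element of $\cS$ is shorter than $w$. Applying this relator shortens a cyclic shift of $w$, and the induction hypothesis applies. Part 2 follows from part 1 with $\cS=\cW$. The shortening procedure, which is Dehn's algorithm, gives part 3.
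\end{proof}

For $e\ge1$, we call $ba^eb$ and its inverse the \emph{markers of size $e$}. The \emph{height} of $w\in F$ is the largest size of a marker occurring in $w$, or $0$ if there is none.

\begin{lemma}\label{height}
Every power of $w\in F$ has height at most $|w|$. Every power of a word in $\cZ$ has height less than $2^{13}$.
\end{lemma}

\begin{proof}
The second statement is clear. For the first, write $w$ as a reduced word $uw'u^{-1}$ with $w'$ cyclically reduced. A nontrivial power of $w$ has reduced form $uw'^\lambda u^{-1}$. If $w'$ is not a power of $a$, then every run of $a^{\pm1}$ in this word has length at most $|w|$. If $w'$ is a power of $a$, then the central run is either the whole word or is flanked by mutually inverse letters, so it belongs to no marker. All other runs lie in $u^{\pm1}$.
\end{proof}

The next lemma says that, in a short equation, the words $Y_h$ behave like free generators. Let $\hat F=F(X\cup\{\xi,\eta,\tau\})$. We call $\xi,\eta,\tau$ the \emph{Greek letters}. For $h\ge13$, let $\theta_h:\hat F\to F$ fix $X$ and send $\xi,\eta,\tau$ to $Y_h,Y_{h+1},Y_{h+2}$. An \emph{$h$-syllable} is a Greek letter, the inverse of a Greek letter, or an element of $F$ of height less than $2^h$.

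\begin{lemma}\label{merz}
Let $U_1,\dots,U_q\in\hat F$ be nonempty products of $h$-syllables, with at most $m$ syllables in total, where $9m<2^h$. If $\prod_i f_i\,\theta_h(U_i)f_i^{-1}=1$ for some $f_i\in F$, then $\prod_i\hat f_iU_i\hat f_i^{-1}=1$ for some $\hat f_i\in\hat F$.
\end{lemma}

\begin{proof}
Regard the given equation as a product of at most $3m$ factors, namely the $f_i^{\pm1}$ and the images of the syllables. Multiply these factors from left to right. Each multiplication has the form $(u'u)(u^{-1}u'')=u'u''$, where $u'u$, $u^{-1}u''$, and $u'u''$ are reduced as written. Each of these three words has a displayed cut point. Call $e$ \emph{bad} if, in one of the multiplications, one of the three cut points lies in the interior of an occurrence of a marker of size $e$.

A cut point in the interior of a marker is adjacent to a letter $a^{\pm1}$ of that marker, and the run containing this letter determines the size. So fewer than $9m$ sizes are bad. For $i=0,1,2$ we can therefore choose a size $e_i$ that is not bad and satisfies $2^{h+i}<e_i<2^{h+i+1}$. The word $ba^{e_i}b$ occurs exactly once in $Y_{h+i}$ and does not occur in the other two words.

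Given $\omega_0,\omega_1,\omega_2\in\hat F$, define a map $\Phi:F\to\hat F$ as follows. In a reduced word, replace every occurrence of $(ba^{e_i}b)^{\pm1}$ by $(ba^{e_i}\omega_ib)^{\pm1}$, for $i=0,1,2$. These insertions do not interfere with each other, since each is attached to its own run of $a^{\pm1}$. We have $\Phi(1)=1$ and $\Phi(u^{-1})=\Phi(u)^{-1}$. Since no $e_i$ is bad, $\Phi$ respects each of the multiplications above. Hence the product of the $\Phi$-images of our factors is $1$.

Now $\Phi(Y_{h+i})=Y'\omega_iY''$ for some factorization $Y_{h+i}=Y'Y''$. So we can choose the $\omega_i$ so that $\Phi$ sends $Y_h,Y_{h+1},Y_{h+2}$ to $\xi,\eta,\tau$. Elements of height less than $2^h$ are fixed by $\Phi$. The conclusion therefore holds with $\hat f_i=\Phi(f_i)$.
\end{proof}

\section{Pictures}

We use pictures, the duals of van Kampen diagrams; see \cite{BP}. A \emph{picture} consists of a closed disc, finitely many disjoint closed discs in its interior, called \emph{cells}, and finitely many disjoint simple arcs. An arc either is a closed curve missing the cells and the outer boundary, or meets them exactly in its two endpoints. Each arc carries a letter and a transverse orientation.

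A curve transverse to the arcs reads a word: it records the letter of each arc that it crosses, with exponent $1$ or $-1$ according to the direction of crossing. Reading counterclockwise gives the \emph{label} of each cell and the \emph{boundary label} of the picture, up to cyclic shift. Erasing closed arcs changes none of these labels. A simple closed transverse curve that misses the cells bounds a \emph{subpicture}.

Van Kampen's lemma takes the following form. Let $u,U_1,\dots,U_q$ be words, not necessarily reduced. Then $u$ is freely equal to a product of conjugates of $U_1,\dots,U_q$, taken once each in some order, if and only if some picture with boundary label $u$ has exactly $q$ cells, labeled $U_1,\dots,U_q$.

Fix words $w,\sigma$ over $X^{\pm1}$ and an integer $k\ge2$. Put $\hat\rho=w\tau\sigma\tau^{-1}\eta^k$. We call a cell \emph{Greek} if its label is one of
\begin{equation}\label{greek}
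\eta,\qquad\xi^2\hat\rho,\qquad\xi^3\hat\rho,
\end{equation}
or the inverse of one of these.

\begin{lemma}\label{component}
Let $\Pi$ be a picture with no closed arcs and at least one Greek cell. Suppose that no Greek letter occurs in the boundary label or in the label of a non-Greek cell. Then there are a subpicture $\Pi_0$, disjoint subpictures $\Pi_1,\dots,\Pi_q$ of $\Pi_0$, integers $\lambda,e_0,\dots,e_q$, and a partition $\{0,\dots,q\}=I_w\sqcup I_\sigma$ such that:
\begin{enumerate}
\item The cells of $\Pi_0$ outside $\Pi_1,\dots,\Pi_q$ are Greek. Their number is positive and at least $|\lambda|(k+5)$.
\item The boundary label of $\Pi_i$ is a word over $X^{\pm1}$. It is conjugate to $w^{\pm e_i}$ if $i\in I_w$, and to $\sigma^{\pm e_i}$ if $i\in I_\sigma$.
\item $\sum_{i\in I_w}e_i=\sum_{i\in I_\sigma}e_i=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every arc carrying a Greek letter has both ends on Greek cells. Let $\Gamma$ be a connected component of the union of these arcs and the Greek cells. A thin regular neighborhood of $\Gamma$ is a disc with holes. Let $\gamma_0$ be its outer boundary curve and $\gamma_1,\dots,\gamma_q$ the inner ones, all oriented as its boundary. Let $\Pi_i$ be the subpicture bounded by $\gamma_i$.

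Let $n_1,n_2,n_3$ be the numbers of cells of $\Gamma$ with the three labels in \eqref{greek}, where an inverse label counts as $-1$. Each arc joins an occurrence of a letter to an occurrence of its inverse. Counting the letters $\xi$ and $\eta$ gives
$$2n_2+3n_3=0,\qquad n_1+k(n_2+n_3)=0.$$
Put $\lambda=n_2+n_3$. Then $(n_1,n_2,n_3)=(-k\lambda,3\lambda,-2\lambda)$, which proves part 1.

Call the part of the boundary of a cell of $\Gamma$ between two consecutive Greek letters a \emph{corner}. A corner that follows $\tau$ and precedes $\tau^{-1}$ reads $\sigma^{\pm1}$, and we call it a $\sigma$-corner. Every other corner reads $w^{\pm1}$ or the empty word. Each curve $\gamma_i$ runs alternately along corners and along sides of Greek arcs, and it reads the concatenation of the labels of its corners.

The $\sigma$-corners are exactly the corners adjacent to the side of a $\tau$-arc toward which its transverse orientation points, and both ends of a $\sigma$-corner lie on such sides. So a curve $\gamma_i$ that meets one $\sigma$-corner meets only $\sigma$-corners. In that case put $i\in I_\sigma$, and otherwise put $i\in I_w$. Let $e_i$ be the signed number of copies of $\sigma$, or of $w$, read by $\gamma_i$. This gives part 2. Each corner lies along exactly one curve. Each cell labeled $(\xi^2\hat\rho)^{\pm1}$ or $(\xi^3\hat\rho)^{\pm1}$ contributes one copy of $w^{\pm1}$ and one of $\sigma^{\pm1}$, with the sign of the cell. This gives part 3.
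\end{proof}

\section{The Group Presentation $P(\ell,g)$}

Fix $\ell$ and $g$ as in Theorem \ref{main}. For $c\in\N$, put $\cW_c=\cY\cup\{z\in\cZ\mid\ell(z)\le c\}$.

\begin{mydef}
A \emph{request} is a pair $(w,c)$, with $c\in\N$ and $1\ne w\in\ncl{\cW_c}$, such that either $c\ge g(|w|)$ or $w\in\cZ$.
\end{mydef}

If $(w,c)$ is a request and $z\in\cZ$, then
\begin{equation}\label{price}
\nu_z(w)\ne0\quad\Longrightarrow\quad c\ge\ell(z).
\end{equation}
In particular, every request has $c\ge7$. There are infinitely many requests. List them without repetition as $(w_1,c_1),(w_2,c_2),\dots$, and put
$$K_j=\sum_{i\le j}(c_i+|w_i|).$$

We construct finite sets $\emptyset=R_0\subset R_1\subset\cdots$ of elements of $N$. Step $j$ also produces integers $d_j,k_j,h_j$, words $\sigma_j,x_j,y_j,t_j$, and a homomorphism $\pi_j$ on $N$. We start with $h_0=10$. Step $j$ is as follows.

\begin{enumerate}
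\item[(i)] Let $\sigma_j$ be a product of as few elements of $R_{j-1}^{\pm1}$ as possible such that $\pi_i(\sigma_j)=-\pi_i(w_j)$ for all $i<j$. Let $d_j$ be the number of factors, and put $k_j=c_j-d_j-5$.

\item[(ii)] Let $h_j\ge h_{j-1}+3$ be least such that $g(2^{h_j})>2K_j$ and such that $2^{h_j}$ exceeds $9(K_j+1)^2$, $|\sigma_j|$, and the lengths of all elements of $R_{j-1}$. Put $x_j=Y_{h_j}$, $y_j=Y_{h_j+1}$, and $t_j=Y_{h_j+2}$.

\item[(iii)] Put $\rho_j=w_jt_j\sigma_jt_j^{-1}y_j^{k_j}$ and
$$R_j=R_{j-1}\cup\{y_j,\ x_j^2\rho_j,\ x_j^3\rho_j\}.$$

\item[(iv)] Put $Q_j=\Z/6\Z\times\Z/k_j\Z$, and define $\pi_j:N\to Q_j$ by reducing $(\nu_{x_j},\nu_{y_j})$.
\end{enumerate}

Since $|y_j|>|x_j|\ge2^{h_j}$, Lemma \ref{short} shows that
\begin{equation}\label{long}
\pi_j(v)\ne0\quad\Longrightarrow\quad|v|\ge2^{h_j}.
\end{equation}

\begin{lemma}\label{steps}
Every step can be carried out, and the following hold for all $j$.
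\begin{enumerate}
\item $k_j\ge2$ and $2d_j\le c_j$.
\item The map $\pi_j$ sends $y_j$, $x_j^2\rho_j$, $x_j^3\rho_j$ to $(0,1)$, $(2,0)$, $(3,0)$. The maps $\pi_i$ with $i\ne j$ vanish on these three elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the first $j-1$ steps have been carried out and that the lemma holds for indices less than $j$. Then every element of $Q_i$, for $i<j$, is the image of a product of at most $k_i+2\le c_i$ elements of $(R_i\setminus R_{i-1})^{\pm1}$, on which the other maps vanish. So $\sigma_j$ exists.

If $\pi_i(w_j)=0$ for all $i<j$, then $d_j=0$ and $k_j=c_j-5\ge2$. Otherwise let $i<j$ be largest with $\pi_i(w_j)\ne0$. Then $d_j\le K_i$. Also $w_j\notin\cZ$, so \eqref{long} gives
$$c_j\ge g(|w_j|)\ge g(2^{h_i})>2K_i\ge14.$$
Hence $d_j<c_j/2$ and $k_j>c_j/2-5>2$. This proves part 1. The integer $h_j$ exists because $g$ is unbounded.

For $i<j$, the map $\pi_i$ vanishes on $x_j$ and $y_j$, and $\pi_i(\rho_j)=\pi_i(w_j)+\pi_i(\sigma_j)=0$. By (ii) and \eqref{long}, the map $\pi_j$ vanishes on $w_j$, on $\sigma_j$, and on $R_{j-1}$. It also vanishes on $y_j^{k_j}$, so $\pi_j(\rho_j)=0$. This completes the induction.
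\end{proof}

Let $R=\bigcup_jR_j$. The presentation $P(\ell,g)$ has generators $X$, and its relators are the cyclic reductions of the elements of $R$. Cyclic reduction affects neither areas nor the maps $\nu_s$, so we go on computing with $R$ itself.

Let $Q=\bigoplus_jQ_j$ and $\pi=(\pi_j)_j:N\to Q$. By Lemma \ref{steps}, $Q$ is the direct sum of the nontrivial cyclic groups generated by the elements $\pi(r)$, $r\in R$. We write $\|\cdot\|$ for word length in $Q$ with respect to these generators.

\begin{lemma}\label{residue}
For all $j$ and all $\lambda\in\Z$, we have $\|\pi(\sigma_j)\|=d_j$ and $\|\pi(w_j^\lambda)\|\le c_j$.
\end{lemma}

\begin{proof}
By (ii) and \eqref{long}, both $\pi(\sigma_j)$ and $\pi(w_j)$ lie in $\bigoplus_{i<j}Q_i$. A shortest expression for an element of this summand uses only generators from $\pi(R_{j-1})$. So the first statement follows from the choice of $\sigma_j$. For the second, we may assume that $\pi(w_j)\ne0$. Let $i$ be largest with $\pi_i(w_j)\ne0$. As in the proof of Lemma \ref{steps}, we get $\|\pi(w_j^\lambda)\|\le K_i<c_j$.
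\end{proof}

\begin{lemma}\label{basic}
The presentation $P(\ell,g)$ is minimal, $\Area(w_j)\le c_j$ for all $j$, and $\ncl R=\ncl{\cY\cup L}$.
\end{lemma}

\begin{proof}
For $r\in R$, the projection of $\pi$ to the cyclic summand generated by $\pi(r)$ is a conjugation-invariant homomorphism. It vanishes on $R\setminus\{r\}$ but not on $r$. This proves minimality.

The word $x_j=(x_j^3\rho_j)(x_j^2\rho_j)^{-1}$ has area at most $2$. So $\rho_j=x_j^{-2}(x_j^2\rho_j)$ has area at most $5$. Therefore $w_j=\rho_jy_j^{-k_j}t_j\sigma_j^{-1}t_j^{-1}$ has area at most $5+k_j+d_j=c_j$.

Every element of $\cY\cup L$ is the first entry of a request, so it lies in $\ncl R$. Conversely, $R_j\subseteq\ncl{\cY\cup L}$ by induction on $j$.
\end{proof}

\begin{lemma}\label{decidable}
If $g$ is computable and $B_\ell$ is c.e., then the construction can be made effective, and $P(\ell,g)$ is decidable.
\end{lemma}

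\begin{proof}
The set of requests is c.e., so it can be listed effectively. Each step then consists of searches that terminate. By Lemma \ref{steps} and \eqref{long}, a relator introduced at step $j$ has length at least $2^{h_j}>j$, even after cyclic reduction. To decide whether a word of length $n$ is a relator, it therefore suffices to carry out $n$ steps.
\end{proof}

\section{Weighted Areas For $P(\ell,g)$}

We now show that the relators of step $j$ do no more, for short words of small area, than make the powers of $w_j$ available at cost $c_j$.

\begin{mydef}
For $j\ge0$ and $v\in F$, consider the expressions of $v$ as a product of conjugates of elements of $R_j^{\pm1}$, each of weight $1$, and of powers $w_i^\lambda$ with $i>j$, each of weight $c_i$. We let $\Area_j(v)$ be the least total weight of such an expression, or $\infty$ if there is none.
\end{mydef}

The function $\Area_j$ is subadditive and is invariant under inversion and conjugation. By Lemma \ref{residue}, $\Area_j(v)\ge\|\pi(v)\|$ for $v\in N$. In particular,
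\begin{equation}\label{sigma}
\Area_{j-1}(\sigma_j)=d_j.
\end{equation}

Fix $j\ge1$, and take $w=w_j$, $\sigma=\sigma_j$, and $k=k_j$ in \eqref{greek}. We call a picture \emph{admissible} if its boundary label is a word over $X^{\pm1}$ and each cell is of one of three kinds:
\begin{itemize}
\item a Greek cell, of weight $1$;
\item a cell labeled by an element of $R_{j-1}^{\pm1}$, of weight $1$;
\item a cell labeled by a power of $w_i$ with $i\ge j$, of weight $c_i$.
\end{itemize}
We write $\wt(\Pi)$ for the sum of the weights of the cells.

\begin{lemma}\label{formal}
If $\Pi$ is an admissible picture with boundary label $u$, then $\Area_{j-1}(u)\le\wt(\Pi)$.
\end{lemma}

\begin{proof}
We erase all closed arcs and argue by induction on the number of Greek cells. If there are none, then all arcs carry letters of $X$, and we apply van Kampen's lemma.

Otherwise apply Lemma \ref{component}, and let $u_i$ be the boundary label of $\Pi_i$. For $i\ge1$, the picture $\Pi_i$ is admissible and has fewer Greek cells than $\Pi$, so $\Area_{j-1}(u_i)\le\wt(\Pi_i)$. Let $S_w$ and $S_\sigma$ be the sums of the weights $\wt(\Pi_i)$ over the indices $i\ge1$ in $I_w$ and in $I_\sigma$, respectively. Since $k_j+5=c_j-d_j$, we have
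$$\wt(\Pi_0)\ge|\lambda|(c_j-d_j)+S_w+S_\sigma.$$
We claim that $\Area_{j-1}(u_0)\le\wt(\Pi_0)$.

Suppose first that $0\in I_\sigma$. By parts 2 and 3 of Lemma \ref{component},
$$\Area_{j-1}(u_0)\le\Area_{j-1}(\sigma_j^\lambda)+S_\sigma\le|\lambda|d_j+S_\sigma.$$
The claim follows, because $d_j\le c_j-d_j$.

Suppose next that $0\in I_w$. In the same way, $\Area_{j-1}(u_0)\le\Area_{j-1}(w_j^\lambda)+S_w$. So it suffices to show that
$$\Area_{j-1}(w_j^\lambda)\le|\lambda|(c_j-d_j)+S_\sigma.$$
The left side is $0$ if $\lambda=0$, and it is always at most $c_j$. If $|\lambda|\ge2$, the right side is at least $2(c_j-d_j)\ge c_j$. If $|\lambda|=1$, then the exponents $e_i$ with $i\in I_\sigma$ sum to $\pm1$, and all these indices are positive. Hence $S_\sigma\ge\Area_{j-1}(\sigma_j)=d_j$ by \eqref{sigma}, and the right side is again at least $c_j$. This proves the claim.

By the claim and van Kampen's lemma, we can replace $\Pi_0$ by an admissible picture with the same boundary label, no Greek cells, and no greater weight. This lowers the number of Greek cells of $\Pi$, and the induction hypothesis applies.
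\end{proof}

\begin{lemma}\label{onestep}
If $|v|\le K_j$ and $\Area_j(v)\le K_j$, then $\Area_{j-1}(v)\le\Area_j(v)$.
\end{lemma}

\begin{proof}
Take an expression for $v$ of weight $\Area_j(v)$. It has at most $K_j$ factors. Multiplying by $v^{-1}$ gives an equation to which we apply Lemma \ref{merz}, with $h=h_j$.

The three relators of step $j$ are the images under $\theta_h$ of the words \eqref{greek}. By (ii), the words $v$, $w_j$, $\sigma_j$, and all elements of $R_{j-1}$ have length less than $2^h$, so they are $h$-syllables. If a power of $w_i$ occurs in the expression, then $c_i\le K_j$. Either $w_i\in\cZ$, or $g(|w_i|)\le c_i<g(2^h)$ and so $|w_i|<2^h$. In both cases this power is an $h$-syllable, by Lemma \ref{height}.

Each word in \eqref{greek} is thus a product of at most $k_j+7\le K_j+2$ syllables. The total number of syllables is at most
$$1+K_j(K_j+2)=(K_j+1)^2,$$
and $9(K_j+1)^2<2^h$ by (ii). So Lemma \ref{merz} expresses $v$ in $\hat F$ as a product of conjugates of the same factors, with the relators of step $j$ replaced by the words \eqref{greek}. By van Kampen's lemma, there is an admissible picture with boundary label $v$ and weight $\Area_j(v)$. Now apply Lemma \ref{formal}.
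\end{proof}

\begin{corollary}\label{descent}
If $m\ge1$, $|v|\le K_m$, and $\Area(v)\le K_m$, then $\Area_{m-1}(v)\le\Area(v)$.
\end{corollary}

\begin{proof}
A shortest expression for $v$ uses finitely many relators, so $\Area_j(v)\le\Area(v)$ for some $j\ge m$. Since $K_j\ge K_{j-1}\ge\dots\ge K_m$, we can apply Lemma \ref{onestep} with the indices $j,j-1,\dots,m$ in turn.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{basic}, $P(\ell,g)$ is a minimal presentation of $\langle X\,\|\,\cY\cup L\rangle$. We verify the four parts of the theorem in order.

\medskip

\emph{Part 1.} If $z\in\cZ\setminus L$, then $\nu_z$ vanishes on $\ncl{\cY\cup L}$ but not on $z$. So $\Area(z)=\infty=\ell(z)$.

Let $z\in L$. Then $(z,\ell(z))$ is a request, so $\Area(z)\le\ell(z)$ by Lemma \ref{basic}. Suppose that $\Area(z)<\ell(z)$. Let $m$ be the least index with $\nu_z(w_m)\ne0$. By \eqref{price} and Lemma \ref{short}, we have $c_m\ge\ell(z)$ and $|w_m|\ge|z|$. So $K_m$ is at least $|z|$ and at least $\Area(z)$, and Corollary \ref{descent} gives $\Area_{m-1}(z)<\ell(z)$.

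Thus $z$ is a product of conjugates of elements of $R_{m-1}^{\pm1}$ and of powers of words $w_i$ with $c_i<\ell(z)$. The map $\nu_z$ vanishes on these words $w_i$, by \eqref{price}. It also vanishes on $R_j$ for all $j<m$, by induction on $j$, since it vanishes on $x_j$, $y_j$, and $w_j$, and $\sigma_j$ is a product of elements of $R_{j-1}^{\pm1}$. Hence $\nu_z(z)=0$, which is a contradiction.

\medskip

\emph{Part 2.} The lower bound follows from part 1. For the upper bound, let $w\ne1$ be trivial in $P(\ell,g)$, with $|w|\le n$, and put $c=\max\{T_\ell(n),g(n)\}$. By Lemma \ref{short}, $w$ lies in the normal closure of the elements of $\cY\cup L$ of length at most $n$. All of these belong to $\cW_c$. Since $c\ge g(|w|)$, the pair $(w,c)$ is a request. So $\Area(w)\le c$ by Lemma \ref{basic}.

\medskip

\emph{Part 3.} A word $z\in\cZ$ is trivial if and only if $z\in L$, so the word problem computes $L$. The converse is part 3 of Lemma \ref{short}.

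\medskip

\emph{Part 4.} Decidability is Lemma \ref{decidable}. By part 1, the bounded word problem computes $B_\ell$.

Suppose that $\ell(z)\ge g(|z|)$ for all $z$, and that we are given $B_\ell$ as an oracle. We must decide whether $\Area(v)\le p$, for given $v$ and $p$. Every request $(w,c)$ now satisfies $c\ge g(|w|)$. Since $g$ is a computable gauge, the requests with $c\le p$ lie in a finite set of pairs that we can write down. By Lemma \ref{short}, the oracle decides which of these pairs are requests. By running the list of requests until all of them have appeared, we find $m$ such that $c_i>p$ for all $i\ge m$ and $K_m\ge\max\{|v|,p\}$.

If $\Area(v)\le p$, then $\Area_{m-1}(v)\le p$ by Corollary \ref{descent}. An expression of this weight involves no power of a word $w_i$ with $i\ge m$. Therefore $\Area(v)\le p$ if and only if $v$ is a product of at most $p$ conjugates of elements of $R_{m-1}^{\pm1}$. The set $R_{m-1}$ is finite and can be computed, so this condition is decidable. This completes the proof of Theorem \ref{main}. \qed

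\end{document}
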